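\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\II}{\mathrm{II}_1}
\title[Finiteness and algebraicity for commuting squares]
 {A direct proof of finiteness and algebraicity\\for finite-depth commuting squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom

\begin{abstract}
Bisch and Nicoar\u{a} proved that the nondegenerate connected Markov
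commuting squares with prescribed inclusion data and bounded depth form
finitely many isomorphism classes, all defined over one number field.
Their proof rests on Ocneanu rigidity, Popa's classification of
finite-depth hyperfinite subfactors and Kawahigashi's description of the
commuting squares that produce a given subfactor. We give a short proof
that uses none of these results. We show by linear algebra that a
derivation between the two rows of the commuting square is trivial if it
preserves the depth condition to first order. The isomorphism classes are
therefore open in a compact real algebraic set, and both assertions
follow.
\end{abstract}
\maketitle

\section{Introduction}

Commuting squares, introduced by Popa \cite{P83}, are finite-dimensional
data from which hyperfinite subfactors can be built \cite{GHJ,JS}. They
often come in continuous families, but those of bounded depth turn out to
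be rigid. We begin with the definitions.

Consider unital inclusions of finite-dimensional $C^*$-algebras
\begin{equation}\label{eq:square}
 \left(\begin{array}{ccc}
 A_{1,0}&\subset&A_{1,1}\\
 \cup&&\cup\\[-2pt]
 A_{0,0}&\subset&A_{0,1}
 \end{array},\,\tau\right),
\end{equation}
where $\tau$ is a faithful normalized trace on $A_{1,1}$. Write $E_P$ for
the $\tau$-preserving conditional expectation onto a subalgebra $P$. The
diagram is a \emph{commuting square} if
$E_{A_{1,0}}E_{A_{0,1}}=E_{A_{0,0}}$. This holds as soon as either of
the algebras $A_{1,0}$, $A_{0,1}$ is sent into $A_{0,0}$ by the
expectation onto the other. The square is \emph{nondegenerate} if
$A_{1,1}=\spn A_{1,0}A_{0,1}$.

Suppose the square is nondegenerate, its four inclusion graphs are
connected, and $\tau$ restricts to the Markov trace of each inclusion.
The basic construction \cite{J}, repeated in both directions, then
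produces a grid $(A_{i,j})_{i,j\ge0}$. All rows have the same Jones
projections $e_j\in A_{0,j+1}$, $j\ge1$. The limits of the columns form
the Jones tower
$A_{\infty,0}\subset A_{\infty,1}\subset A_{\infty,2}\subset\cdots$ of a
hyperfinite subfactor. By the \emph{depth} of the square we mean the
largest distance from the root in the principal graph of
$A_{\infty,0}\subset A_{\infty,1}$. Our purpose is to give a simpler
proof of the following result \cite[Theorem~1.1]{BN}.

\begin{theorem}[Bisch--Nicoar\u{a}]\label{th:main}
Prescribe an integer $D\ge1$, the four algebras in \eqref{eq:square}, and
four connected inclusion matrices with consistently labeled summands. Let
$\mathcal F$ be the family of nondegenerate commuting squares with these
data and compatible Markov traces whose depth is at most $D$.
\begin{enumerate}
\item[\textup{(i)}] The members of $\mathcal F$ form finitely many
classes under trace-preserving isomorphism.
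\item[\textup{(ii)}] There is a number field $K\subset\C$, stable under
complex conjugation, such that the four algebras of every member of
$\mathcal F$ have systems of $*$-matrix units in which all coefficients
of the four inclusion maps lie in $K$.
\end{enumerate}
\end{theorem}

The proof in \cite{BN} first shows that there are countably many classes.
This step combines Ocneanu rigidity (see \cite{ENO}), Popa's
classification theorem \cite{P90} and a theorem of Kawahigashi \cite{K}.
Finiteness is then obtained from a semialgebraic choice of
representatives.

Our proof stays in the first two rows of the grid, $B_j=A_{0,j}$ and
$C_j=A_{1,j}$. As in \cite{BN}, we regard a square as an embedding of
one fixed tower into another. The depth bound provides elements
$m_l\in C_0'\cap B_D$ with $\sum_l m_le_Dm_l^*=1$. If infinitely many
classes occurred, they would accumulate at some square, and a limit of
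difference quotients would be a nontrivial derivation $\delta$ from the
lower row to the upper row. An orthogonality argument shows that
$\delta(m_l)=0$ once a trivial derivation has been subtracted. Averaging
then shows that $\delta$ is implemented by an element of $C_D$. This
element commutes with $e_D,\ldots,e_1$, so it lies in $C_0$, and $\delta$
is trivial after all.

Besides the standard properties of the basic construction, we quote two
results, which are also used in \cite{BN}. Ocneanu compactness translates
the depth bound into the existence of the $m_l$. Tarski's transfer
principle supplies algebraic points for part (ii).

The method of differentiating a convergent sequence of commuting squares,
after moving each term as close as possible to the limit, is due to
Nicoar\u{a} \cite{N06}. He applied it to squares with large second
relative commutant in \cite{Ni}. The work closest to ours is that of Hall
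and Nicoar\u{a} \cite{HN}, who use this method to prove part (i) for
$D\le2$, with an explicit bound, and deduce Ocneanu's finiteness theorem
for standard invariants. The first-order condition
\eqref{eq:first-order} below appears in their depth-two argument, and so
does the weighted basis of Lemma~\ref{lem:average}. They conclude by
constructing a special conditional expectation from a reflected commuting
square. Our contribution is Proposition~\ref{prop:rigid}, which needs no
such construction and treats all depths at once.

Section~\ref{sec:derivations} proves the rigidity statement for
derivations, and Section~\ref{sec:finite} deduces Theorem~\ref{th:main}.

\medskip
\noindent\textbf{AI Statement.}
The argument and the text of this paper were produced by an AI model.

\section{Derivations between the rows of a commuting square}
\label{sec:derivations}

We work inside a finite-dimensional $C^*$-algebra with a faithful trace
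$\tau$ and inner product $\tau(y^*x)$. Commutants are taken in this
algebra, and subalgebras are unital $*$-subalgebras. Derivations are
assumed to preserve adjoints. If $P\subset Q$, every derivation
$\delta:P\to Q$ has the form $\ad H=[H,\,\cdot\,]$ with $H\in Q$
skew-adjoint. One may take $H=\int\delta(u)u^*\,du$, the Haar integral
over the unitary group of $P$.

For a subalgebra $Q$, let $z_Q$ be the central element of $Q$ that equals
$t/k$ on a summand $M_k(\C)$ whose minimal projections have trace $t$. It
is positive and invertible. Every orthonormal basis $(q_s)$ of $Q$
satisfies
\begin{equation}\label{eq:twirl}
 \sum_s q_sxq_s^*=z_Q^{-1}E_{Q'}(x)\qquad\text{for all }x.
\end{equation}
Indeed, the sum does not depend on the basis, and the identity is
immediate for normalized matrix units. The next lemma records standard
properties of Pimsner--Popa bases \cite{PP}; compare the proof of
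\cite[Proposition~2.1]{HN}.

\begin{lemma}\label{lem:average}
Let $P\subset Q$ be subalgebras and $(q_s)$ an orthonormal basis of $Q$.
Put $a_s=q_sz_P^{1/2}$ and $\Psi(x)=\sum_sa_sxa_s^*$.
\begin{enumerate}
\item[\textup{(i)}] We have $y=\sum_sa_sE_P(a_s^*y)$ for $y\in Q$.
\item[\textup{(ii)}] We have $\Psi(x)=z_Q^{-1}E_{Q'}(z_Px)$ for
$x\in P'$. In particular $\Psi(1)$ is a positive invertible element of
$Q$.
\item[\textup{(iii)}] If the rows $P\subset Q$ and $P_1\subset Q_1$ form
a nondegenerate commuting square, with $P\subset P_1$ and
$Q\subset Q_1$, then $\Psi(P_1')\subset Q_1'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(p_r)$ be an orthonormal basis of $P$. By \eqref{eq:twirl} for the
basis $(p_r^*)$, we have $\sum_rp_r^*p_r=z_P^{-1}$. Hence
\[
 \sum_sa_sE_P(a_s^*y)=\sum_{r,s}\tau(q_s^*yp_r^*)\,q_sz_Pp_r
 =\sum_ryp_r^*z_Pp_r=y,
\]
which is (i). Part (ii) follows from \eqref{eq:twirl}. In (iii) we have
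$E_{P_1}|_Q=E_P|_Q$ and $Q_1=\spn QP_1$. Thus (i) extends to
$y=\sum_sa_sE_{P_1}(a_s^*y)$ for $y\in Q_1$, and taking adjoints gives
$y=\sum_sE_{P_1}(ya_s)a_s^*$. For $x\in P_1'$ and $y\in Q_1$ we obtain
\[
 y\Psi(x)=\sum_{r,s}a_rE_{P_1}(a_r^*ya_s)\,x\,a_s^*
 =\sum_{r,s}a_r\,x\,E_{P_1}(a_r^*ya_s)a_s^*=\Psi(x)y.\qedhere
\]
\end{proof}

Fix $D\ge1$ and put $n=D+1$. Let $B_0\subset\cdots\subset B_n$ and
$C_0\subset\cdots\subset C_n$ be the Jones towers of two connected
inclusions with Markov traces of index $\lambda$. In both towers we
write $\tau$ for the trace and $e_1,\ldots,e_D$ for the Jones
projections. Recall that $e_j$ commutes with $C_{j-1}$, that
$x\mapsto xe_j$ is injective on $C_j$, and that
\[
 C_{j+1}=\spn C_je_jC_j,\qquad E_{C_j}(e_j)=\lambda^{-1}1,\qquad
 e_jxe_j=E_{C_{j-1}}(x)e_j\quad(x\in C_j).
\]
It follows that
\begin{equation}\label{eq:jones}
 C_{j+1}e_j=C_je_j,\qquad C_j\cap\{e_j\}'=C_{j-1}.
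\end{equation}
The same facts hold for the $B_j$.

An \emph{embedding of towers} is a trace-preserving unital
$*$-homomorphism $v:B_n\to C_n$ such that $v(B_j)\subset C_j$ and
$v(e_j)=e_j$ for all $j$. For the rest of this section we fix such an
embedding, identify $B_n$ with its image, and take commutants in $C_n$.
Then
\begin{equation}\label{eq:rows}
 E_{C_{j-1}}(B_j)\subset B_{j-1}\quad(1\le j\le n),\qquad
 C_1=\spn B_1C_0 .
\end{equation}
For $j=1$ the inclusion follows from
$E_{C_0}(x)e_1=e_1xe_1=E_{B_0}(x)e_1$, $x\in B_1$. For $j\ge2$ it follows
from $E_{C_{j-1}}(xe_{j-1}y)=\lambda^{-1}xy$, $x,y\in B_{j-1}$. Finally,
write $1=\sum_ix_ie_1y_i$ with $x_i,y_i\in B_1$. Multiplying on the right
by $ce_1$ gives $c=\sum_ix_iE_{C_0}(y_ic)$ for every $c\in C_1$. By
\eqref{eq:rows}, columns $0$ and $1$ form a nondegenerate commuting
square. Columns $1$ and $n$ also form a commuting square, so
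$E_{B_n}(C_1)\subset B_1$.

Let $\g_B$ be the real vector space of skew-adjoint $b\in B_n$ such that
$[b,e_j]=0$ and $[b,B_j]\subset B_j$ for all $j$. It suffices to check
the second condition for $j=0,1$, since the other $B_j$ are generated by
$B_1$ and Jones projections. Define $\g_C\subset C_n$ in the same way,
and note that it contains the skew-adjoint elements of $C_0$. We call a
derivation $B_n\to C_n$ \emph{trivial} if it equals $\ad(b+c)|_{B_n}$
for some $b\in\g_B$ and $c\in\g_C$.

\begin{proposition}\label{prop:rigid}
Suppose that $m_1,\ldots,m_L\in C_0'\cap B_D$ satisfy
$\sum_lm_le_Dm_l^*=1$. Let $\delta:B_n\to C_n$ be a derivation with
$\delta(B_j)\subset C_j$ and $\delta(e_j)=0$ for all $j$, and with
\begin{equation}\label{eq:first-order}
 \delta(m_l)\in B_n+C_0'\qquad(1\le l\le L).
\end{equation}
Then $\delta$ is trivial.
\end{proposition}

\begin{proof}
Trivial derivations satisfy all the hypotheses, since $\ad b$ preserves
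$B_n$, while $\ad c$ preserves $C_0$ and hence $C_0'$. We may therefore
change $\delta$ by a trivial derivation.

We first arrange that $\delta(m_l)=0$ for all $l$. Put $z=z_{B_0}$, and
consider the skew-adjoint $H\in B_0'$ for which $\ad H|_{B_n}-\delta$ is
trivial. They form a real affine space. It is nonempty because
$\delta|_{B_0}$ is implemented by a skew-adjoint element of $C_0$. Choose
$H$ in this space minimizing the positive definite form $\tau(H^*zH)$,
and replace $\delta$ by $\ad H|_{B_n}$. By minimality,
\begin{equation}\label{eq:minimal}
 \operatorname{Re}\tau(g^*zH)=0\qquad
 \text{for every }g\in B_0'\cap(\g_B+\g_C).
\end{equation}
We apply this to two elements $g$.

Let $g=E_{B_n}(H)$. For $x\in B_n$ we have $[g,x]=E_{B_n}(\delta(x))$.
Thus $g$ commutes with $B_0$ and the $e_j$, and
$[g,B_1]\subset E_{B_n}(C_1)\subset B_1$. Hence $g\in B_0'\cap\g_B$.
Since $E_{B_n}(zH)=zg$, equation \eqref{eq:minimal} reads
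$\tau(g^*zg)=0$. So $g=0$, and $zH$ is orthogonal to $B_n$.

Next let $g=\Psi(H)$, where $\Psi$ is the map of Lemma~\ref{lem:average}
for $B_0\subset C_0$. Then $g$ is skew-adjoint and commutes with $C_0$.
It also commutes with the $e_j$, because $H$ and $C_0$ do. Since
$\delta|_{B_1}$ is implemented by an element of $C_1$, we have
$H\in C_1+B_1'$. Lemma~\ref{lem:average}(iii) gives $g\in C_1+C_1'$, so
$[g,C_1]\subset C_1$. Hence $g\in C_0'\cap\g_C$. By
Lemma~\ref{lem:average}(ii) we have $E_{C_0'}(zH)=z_{C_0}g$, and
\eqref{eq:minimal} reads $\tau(g^*z_{C_0}g)=0$. So $g=0$, and $zH$ is
orthogonal to $C_0'$.

Thus $zH$ lies in the orthogonal complement of $V=B_n+C_0'$. The space
$V$ is a bimodule over the $*$-algebra $B_n\cap C_0'$, and so is its
complement. As $m_l$ belongs to this algebra and commutes with
$z\in C_0$, we get
\[
 z\delta(m_l)=[zH,m_l]\perp V.
\]
But $\delta(m_l)\in V$ by \eqref{eq:first-order}. Therefore
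$\tau(\delta(m_l)^*z\delta(m_l))=0$, that is, $\delta(m_l)=0$.

We now show that $\delta$ is implemented by an element of $C_0$. Put
$S_j=B_j\cap\{H\}'=B_j\cap\ker\delta$. We claim that the rows
$S_D\subset B_D$ and $S_n\subset B_n$ form a nondegenerate commuting
square. The identity $E_{C_D}\delta=\delta E_{B_D}$ holds on $B_n$,
because both sides send $xe_Dy$ to $\lambda^{-1}\delta(xy)$ for
$x,y\in B_D$. It gives $E_{B_D}(S_n)\subset S_D$. Moreover
$e_Dm_l^*\in S_n$, so by \eqref{eq:jones} every $x\in B_n$ satisfies
\[
 x=\sum_l(xm_le_D)m_l^*\in\sum_lB_De_Dm_l^*\subset\spn B_DS_n .
\]
This proves the claim.

Let $\Lambda(x)=\sum_sa_sxa_s^*$ be the map of Lemma~\ref{lem:average}
for $S_D\subset B_D$. Both $H$ and $1$ commute with $S_n$, so
$\Lambda(H)$ and $\Lambda(1)$ commute with $B_n$. Also $\Lambda(1)$ is a
positive invertible element of $B_D$. Hence the skew-adjoint element
\[
 k=H-\Lambda(H)\Lambda(1)^{-1}
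  =\sum_s\delta(a_s)a_s^*\,\Lambda(1)^{-1}
\]
implements $\delta$ on $B_n$. The second expression shows that
$k\in C_D$, since $a_s\in B_D$. As $[k,e_j]=\delta(e_j)=0$, we can apply
\eqref{eq:jones} for $j=D,D-1,\ldots,1$ in turn and obtain $k\in C_0$.
Thus $k\in\g_C$, and $\delta$ is trivial.
\end{proof}

\section{Finiteness and algebraic representatives}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $\mathcal F$ is nonempty. A connected inclusion and
its Markov trace are determined up to isomorphism by the two algebras and
the inclusion matrix. We can therefore identify the first two rows of the
grid of every member of $\mathcal F$, through column $n=D+1$, with two
fixed towers $(B_j)$ and $(C_j)$. The square is then given by an
embedding of towers $v:B_n\to C_n$, restricted to columns $0$ and $1$.

We use the path matrix units of the two towers \cite[Ch.~2]{GHJ},
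\cite[Ch.~5]{JS}. In these units the horizontal inclusions have
coefficients $0$ and $1$. The trace weights are algebraic, since they
come from normalized Perron--Frobenius vectors of integer matrices. The
nonzero coefficients of the $e_j$ are square roots of products of ratios
of these weights, so they are algebraic too.

Put $L=\dim_\C B_D$. Let $X$ be the set of pairs $(v,m)$, where $v$ is an
embedding of towers and $m=(m_1,\ldots,m_L)\in B_D^L$ satisfies
\begin{equation}\label{eq:X}
 [v(m_l),C_0]=0\quad(1\le l\le L),\qquad \sum_lm_le_Dm_l^*=1 .
\end{equation}
In the real and imaginary parts of the coordinates of $(v,m)$, the set
$X$ is defined by polynomial equations with real algebraic coefficients.
It is compact, because $v$ is contractive and the trace of the last
equation gives $\sum_l\tau(m_l^*m_l)=\lambda$. Let $Y$ be the compact set
of first components of points of $X$.

We check that the embedding of each member of $\mathcal F$ lies in $Y$.
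Identify $B_n$ with $v(B_n)$ and put $R_j=C_0'\cap B_j$. Ocneanu's
compactness theorem \cite[\S5.7]{JS} states that
$A_{\infty,0}'\cap A_{\infty,j}=R_j$ for $j\ge1$. The summands of
$R_{D+1}$ outside the ideal $\spn R_De_DR_D$ correspond to the vertices
of the principal graph at distance $D+1$ from the root
\cite[\S1.3]{P94}. There are no such vertices, so
\begin{equation}\label{eq:depth}
 1\in\spn R_De_DR_D .
\end{equation}
Let $(m_l)$ be the family given by Lemma~\ref{lem:average}(i) for
$R_{D-1}\subset R_D$, padded with zeros to length $L$. By
\eqref{eq:rows} and bimodularity, $E_{C_{D-1}}$ agrees with
$E_{R_{D-1}}$ on $R_D$. Hence $(\sum_lm_le_Dm_l^*)xe_D=xe_D$ for
$x\in R_D$, and \eqref{eq:depth} gives $\sum_lm_le_Dm_l^*=1$. Thus
$(v,m)\in X$.

Let $G_B$ be the compact group of $*$-automorphisms of $B_n$ that fix
each $e_j$, preserve each $B_j$ and act trivially on the center of each
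$B_j$. Define $G_C$ likewise. These automorphisms preserve the traces.
The group $G=G_B\times G_C$ acts on $X$ by
$(\alpha,\beta)\cdot(v,m)=(\beta v\alpha^{-1},\alpha(m))$, and so it acts
on $Y$. The restriction of $\beta$ to $C_1$ is an isomorphism between the
squares of $v$ and $\beta v\alpha^{-1}$ that preserves the trace and the
labels. For $b\in\g_B$, $c\in\g_C$ and $s\in\R$ we have
$\Ad(\exp sb)\in G_B$ and $\Ad(\exp sc)\in G_C$, since a one-parameter
group cannot permute minimal central projections.

We claim that every orbit is open in $Y$. Otherwise there are $v\in Y$
and $v_k\in Y\setminus Gv$ with $v_k\to v$. Fix a Euclidean norm on the
real vector space of linear maps $B_n\to C_n$, and replace each $v_k$ by
a point of $Gv_k$ nearest to $v$. We still have $v_k\to v$ and
$v_k\ne v$. Choose $m^{(k)}$ with $(v_k,m^{(k)})\in X$. Along a
subsequence,
\[
 m^{(k)}\to m,\qquad
 \delta_k=\frac{v_k-v}{\|v_k-v\|}\to\delta,
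\]
where $(v,m)\in X$ and $\|\delta\|=1$. Identify $B_n$ with $v(B_n)$.
Passing to the limit in $\delta_k(xy)=\delta_k(x)v_k(y)+x\delta_k(y)$
shows that $\delta$ is a derivation. Like each $\delta_k$, it preserves
adjoints, maps $B_j$ into $C_j$ and vanishes on the $e_j$. By
\eqref{eq:X},
\[
 \delta_k(m_l^{(k)})
 =\frac{v_k(m_l^{(k)})-m_l^{(k)}}{\|v_k-v\|}\in C_0'+B_n,
\]
so $\delta$ satisfies \eqref{eq:first-order}.
Proposition~\ref{prop:rigid} gives $\delta=\ad(b+c)|_{B_n}$ with
$b\in\g_B$ and $c\in\g_C$. The curve
$s\mapsto\Ad(\exp sc)\circ v_k\circ\Ad(\exp sb)$ lies in $Gv_k$, so its
distance from $v$ is least at $s=0$. Hence $\delta_k$ is orthogonal to
the velocity $(\ad c)\circ v_k+v_k\circ\ad b$. These velocities converge
to $\delta$. Thus $\delta$ is orthogonal to itself, contrary to
$\|\delta\|=1$. This proves the claim. Since $Y$ is compact, there are
finitely many orbits, and (i) follows.

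For (ii) we use Tarski's transfer principle \cite[\S5.2]{BCR}: a finite
system of polynomial equations and inequalities with real algebraic
coefficients has a real algebraic solution whenever it has a real
solution. Apply it to the equations of $X$ together with the inequalities
of an open box with rational vertices. It shows that the points with
algebraic coordinates are dense in $X$. The preimage in $X$ of each orbit
in $Y$ is open and nonempty, so each orbit contains an embedding $w$ with
algebraic coefficients. Choose one such $w$ in each of the finitely many
orbits. Let $K$ be the number field generated by the coefficients of the
restrictions $w:B_0\to C_0$ and $w:B_1\to C_1$ and by their complex
conjugates.

The embedding of any member of $\mathcal F$ has the form
$\beta w\alpha^{-1}$ for a chosen $w$. Apply $\alpha$ to the path matrix
units of $B_0$ and $B_1$, and $\beta$ to those of $C_0$ and $C_1$. In the
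resulting units the horizontal inclusions have coefficients $0$ and $1$,
and the vertical inclusions have the coefficients of $w$. This proves
(ii).
\end{proof}

\begin{remark}[The vertical hypotheses]
The connectedness and the Markov property of the vertical inclusions were
used only to form the subfactor and to derive \eqref{eq:depth}. Both
conclusions therefore hold for all nondegenerate commuting squares that
have two prescribed connected Markov rows and satisfy \eqref{eq:depth}
with $R_D=A_{1,0}'\cap A_{0,D}$.
\end{remark}

\end{document}
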